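\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathbb{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{\bf Walks in the quarter plane:\\ algebraic models with steps of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kreweras' walks in the quadrant have an algebraic generating function, and the corresponding Markov chain has an algebraic stationary distribution. We ask how far these two properties extend when steps may be arbitrarily long, in all directions.

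We prove that the counting series is algebraic if and only if no step goes backwards by more than one unit, the kernel has rational invariants, and the starting monomial decouples. The positive weights and the starting point are arbitrary, subject to one polynomial being squarefree. An explicit family of convex hulls of step sets is left open. Under the same squarefreeness condition, Kreweras' model is, up to dilation, the only algebraic one whose steps go West, South or into the open North-East quadrant.

The probabilistic property is much less rigid. We solve a family of Markov chains with arbitrarily many parameters, and all their stationary distributions are algebraic.
\end{abstract}

\section{Introduction}

Consider the walks that start from the origin, take North-East, West and South steps, and never leave the quadrant $i,j\ge0$. They were counted by Kreweras~\cite{kreweras}, and Gessel~\cite{gessel} found that their generating function is algebraic. Now relax the rule slightly, and require the walk to be in the quadrant at even times only. The number of walks returning to the origin keeps the same order of growth~\cite{DW}. Yet we shall see that the series counting the new walks by length and endpoint is transcendental. The reason is that, between two inspections, the walk can move backwards by two units.

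Kreweras' steps are remarkable in probability too. They describe two parallel queues with simultaneous arrivals, whose stationary distribution is algebraic, as shown by Flatto and Hahn~\cite{FH}. Bousquet-M\'elou~\cite{BM} asked what makes these three steps special, and derived both results from one property of the kernel. Bernardi~\cite{bernardi} later explained Kreweras' numbers bijectively.

For \emph{small} steps, taken in $\{-1,0,1\}^2$, algebraicity is now understood. There are four non-trivial unweighted algebraic models~\cite{BMM,BK,KR}. Bernardi, Bousquet-M\'elou and Raschel~\cite{BBMR} traced their algebraicity to the existence of \emph{invariants} and of a \emph{decoupling}. Dreyfus, Elvey Price and Raschel~\cite{DEPR} obtained a necessary and sufficient condition for all weights.

Much less is known for longer steps. A backward step of length $m$ introduces $m$ unknown series, and the kernel curve is in general no longer elliptic. Fayolle and Raschel~\cite{FR} describe the resulting difficulties. Bostan, Bousquet-M\'elou and Melczer~\cite{BBMM} defined an orbit for every model, solved many models, and proved many others transcendental. Their criterion for transcendence relies on the asymptotic exponent of excursions, so it says nothing about the example above. The work closest to ours is that of Bonnet and Hardouin~\cite{BH}. They extend invariants and decouplings to all models. For models whose backward steps are small, they turn them into a strategy for proving algebraicity, which they carry out on examples.

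\medskip
Can a model with long backward steps be algebraic? Our main result is that it cannot, under two hypotheses stated in Section~\ref{sec:count}. We also show that, when backward steps are small, invariants and decoupling are always necessary and sufficient. This gives an algebraicity criterion with no bound on the steps in any direction (Theorem~\ref{thm:main}). We use it to single out Kreweras' model among all models with steps in the same three directions (Theorem~\ref{thm:unique}).

The obstruction is geometric. We continue the unknown series analytically, and show that a long backward step produces four branches which form a quadrilateral with prescribed side directions. If the series were algebraic, the mean area of the Galois conjugates of this quadrilateral would vanish. But the directions are such that this area has constant sign.

In Section~\ref{sec:proba} we return to queues, and extend the formula of Flatto and Hahn to a family of batch arrivals. The stationary distribution remains algebraic while the counting series becomes transcendental. Thus the two algebraic phenomena of~\cite{BM} separate once the steps are long.

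The classification is not complete. Section~\ref{sec:final} describes the cases that our proof does not reach.

\bigskip
We end this section with some definitions. We write $\bx=1/x$ and $\by=1/y$. A \emph{model} is a finite set $\cS\subset\mathbb Z^2$ with positive weights $w_{i,j}$. Its step polynomial is $S(x,y)=\sum w_{i,j}x^iy^j$, and its kernel is $1-tS$. Given a starting point $(i_0,j_0)\in\mathbb N^2$, the series $Q(x,y;t)$ counts weighted walks confined to $\mathbb N^2$, with $t$ marking the length and $x,y$ the endpoint. It is \emph{algebraic} if it is algebraic over $\C(x,y,t)$. We always assume that:
\begin{itemize}
\item $\cS$ is not contained in a closed half-plane bounded by a line through the origin;
\item $\cS$ contains a non-zero element of $\mathbb N^2$;
\item the abscissas of the steps have greatest common divisor $1$, and so have the ordinates.
\end{itemize}
The second condition says that a walk can leave the origin. The third is only a normalization, obtained by changing $x^d$ into $x$ or $y^d$ into $y$. We denote by $-n$ the smallest abscissa of a step, and by $-m$ the smallest ordinate.

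In the field $\C(x,y)$, set $t=1/S(x,y)$. The model \emph{has invariants} if $\C(x,t)\cap\C(y,t)\ne\C(t)$. An element of $\C(x,y)$ \emph{decouples} if it belongs to $\C(x,t)+\C(y,t)$. By~\cite[Theorem~4.3]{BH}, a model has invariants exactly when its orbit is finite. We shall not need this fact.

\section{Enumeration: the algebraic models}\label{sec:count}

The polynomial $S$ reaches its minimum $S_c$ on $(0,\infty)^2$ at a unique point $(x_c,y_c)$. We say that the model is \emph{reduced} if the Laurent polynomial $S-S_c$ has no repeated factor.

Let $\cP$ be the convex hull of $\cS$. Its boundary crosses the positive horizontal and vertical half-axes at two points $O_x$ and $O_y$. Going clockwise from $O_x$, let $-m_0$ be the ordinate of the first vertex with negative ordinate. Going counterclockwise from $O_y$, let $-n_0$ be the abscissa of the first vertex with negative abscissa. An edge \emph{faces North-East} if both coordinates of its outer normal are positive. We call $\cP$ \emph{exceptional} if
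\begin{itemize}
\item[(a)] one edge contains both $O_x$ and $O_y$, or
\item[(b)] $m_0=n_0=1$, and some edge facing North-East meets a coordinate axis or is parallel to the segment $O_xO_y$.
\end{itemize}

\begin{Theorem}[The algebraicity criterion]\label{thm:main}
Consider a reduced model whose convex hull is not exceptional, and any starting point $(i_0,j_0)$. The series $Q(x,y;t)$ is algebraic if and only if the following three conditions hold:
\begin{itemize}
\item[\rm(i)] $m=n=1$;
\item[\rm(ii)] the model has invariants;
\item[\rm(iii)] the monomial $x^{i_0+1}y^{j_0+1}$ decouples.
\end{itemize}
When $m=n=1$, the equivalence holds for every model, reduced or not, and whatever its convex hull.
\end{Theorem}

Suppose for instance that one step is at least as large as all the others in both coordinates. Then no edge faces North-East, and $\cP$ is not exceptional. The example of the introduction is of this type. Its step polynomial is $S_0^2$, with $S_0=\bx+\by+xy$. It is reduced, because $S_0-3$ and $S_0+3$ are irreducible, and it has $m=2$.

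\begin{Theorem}[Kreweras' three directions]\label{thm:unique}
Consider a model whose steps have the form $(-i,0)$, $(0,-j)$ or $(i,j)$, with $i,j\ge1$. If $m>1$ or $n>1$, assume that it is reduced. Then the series counting walks from the origin is algebraic if and only if $\cS=\{(-1,0),(0,-1),(1,1)\}$.
\end{Theorem}

Sections~\ref{sec:kernel} to~\ref{sec:tropical} prove that (i) is necessary, and we assume there that $Q$ is algebraic. Section~\ref{sec:short} treats the case $m=n=1$. Theorem~\ref{thm:unique} is proved in Section~\ref{sec:three}.

\subsection{The kernel and its roots}\label{sec:kernel}

Let $f=x^{i_0}y^{j_0}$. Adding one step at a time gives
\begin{equation}\label{eq:main}
(1-tS)\,Q=f-A(x,y)-B(x,y),\qquad A=\sum_{j=1}^mA_j(x)\by^j,\qquad B=\sum_{i=1}^nB_i(y)\bx^i .
\end{equation}
Here $A+B$ counts the walks that leave the quadrant for the first time at their last step, and $A$ counts those that end at a negative ordinate. The series $A_j$ and $B_i$ depend on $t$. They are finite combinations of coefficients of $Q$ with respect to $x$ or $y$, and so they are algebraic. Everything we say below about $A$ has a counterpart for $B$, with $x$ and $y$ exchanged.

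Let $t_c=1/S_c$. For $0<t<t_c$, the positive solutions of $tS(x,y)=1$ form a smooth \emph{oval}, which is strictly convex in logarithmic coordinates. Its projections on the axes are denoted by $[x_{\min},x_{\max}]$ and $[y_{\min},y_{\max}]$. Above $x$, it has two points $y_-\le y_+$.

Let $x,y,t$ be positive with $tS(x,y)\le1$. Give the step $(i,j)$ the probability $tw_{i,j}x^iy^j$, and kill the walk with the remaining probability. Then $(A+B)/f$ is the probability that the walk leaves the quadrant. Hence the $A_j$ are holomorphic in
$$\cD=\{0<|t|<t_c,\ 0<|x|<x_{\max}(|t|)\},$$
and $\beta(y):=f-B(x,y)$ is holomorphic for $|y|<y_{\max}(|t|)$. The symbol $\beta$ always refers to this convergent series. The series $Q$ converges when $|t|S(|x|,|y|)<1$.

Let $\cA$ be the part of $\cD$ where $|x|>x_{\min}(|t|)$. By Rouch\'e's theorem, for $(x,t)\in\cA$ the polynomial $y^m(1-tS)$ has $m$ \emph{small} roots, of modulus at most $y_-(|x|,|t|)$. Its other roots are \emph{large}, of modulus at least $y_+(|x|,|t|)$. Let $\cJ$ be the set of small roots. Writing $A(y)$ for $A(x,y)$, we obtain from~\eqref{eq:main}
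\begin{equation}\label{eq:interp}
A(y)=\beta(y)\qquad\hbox{for } y\in\cJ .
\end{equation}
A linear combination of $\by,\ldots,\by^m$ is determined by $m$ values, so~\eqref{eq:interp} determines $A$ from $B$.

We now fix a generic real base point $(x_0,t_0)$, with $t_0>0$ small and $x_0$ just below $x_{\max}(t_0)$. Let $\F$ be the field generated over $\C(x,t)$ by the germs of all roots at this point. Let $\GL$ be a finite Galois extension of $\C(x,t)$ containing $\F$, the $A_j$, and all branches of the $B_i$ evaluated at the roots. A loop in the $(x,t)$-space acts on $\GL$ by analytic continuation. Paths are always perturbed slightly so as to avoid singularities. Loops in $\cD$ fix $A$, and loops in $\cA$ also preserve $\cJ$.

Let $\sigma$ be a small loop of $x$ around $x_{\max}(t_0)$, and let $\cI=\cJ\setminus\{y_-\}$.

\begin{Lemma}\label{lem:sigma}
The loop $\sigma$ exchanges $y_-$ and $y_+$, and preserves $\cI$. Moreover
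$$\sigma A=A+\delta L,\qquad \delta=\beta(y_+)-A(y_+)\neq0,$$
where $L$ is the combination of $\by,\ldots,\by^m$ that vanishes on $\cI$ and equals $1$ at $y_+$. Near each point $(x_{\max}(t),t)$ with $0<t<t_c$, the $A_j$ are holomorphic functions of $t$ and $\sqrt{x_{\max}(t)-x}$.
\end{Lemma}

\begin{proof}
At $x=x_{\max}$, the roots $y_\pm$ merge into a double root, with a square root singularity. This root is smaller than $y_{\max}$. No other root has the same modulus, because the ordinates of the steps are coprime. Hence all roots of $\cI\cup\{y_-,y_+\}$ stay in the domain of $\beta$ near $x_{\max}$. By~\eqref{eq:interp}, $y^mA(y)$ is the remainder of $y^m\beta(y)$ modulo $\prod_{z\in\cJ}(y-z)$, which proves the last assertion. Continuing~\eqref{eq:interp} along $\sigma$ shows that $\sigma A$ agrees with $\beta$ on $\cI\cup\{y_+\}$. This is the formula.

Finally, $\delta/f$ is the probability that the random walk attached to $(x_0,y_+,t_0)$ never leaves the quadrant. Both coordinates of its drift are positive, since $S_x$ and $S_y$ are positive at this point. Our assumptions on $\cS$ allow the walk to reach points arbitrarily far from both axes. From such a point it survives with positive probability, by the law of large numbers.
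\end{proof}

The branches $A$ and $\sigma A$ are conjugate over $\C(x,t)$. We need to know that they remain conjugate when the roots are adjoined. This is the only place where the model has to be reduced.

\begin{Lemma}\label{lem:conj}
If the model is reduced, then $A$ and $\sigma A$ are conjugate over $\F$.
\end{Lemma}

\begin{proof}
It suffices to show that $\sigma$ fixes every $z\in\F\cap\C(x,t,A_1,\ldots,A_m)$. Indeed, as $\F$ is Galois over $\C(x,t)$, some automorphism $\gamma$ then fixes $A$ and agrees with $\sigma$ on $\F$. The automorphism $\sigma\gamma^{-1}$ fixes $\F$ and sends $A$ to $\sigma A$.

Such a function $z$ is single-valued in $\cD$. It can only branch along $D(x,t)=0$, where $D$ is the product of the discriminant and the leading coefficient of $y^m(1-tS)$. Since the model is reduced, $D(x,t_c)$ is not identically zero.

Set $s=\log(x/x_c)$ and $\tau=t_c-t$. For some $\kappa>0$, the domain $\cD$ contains the points with $\tau>0$ small and $\re s<\kappa\sqrt\tau$. Choose $\epsilon$ such that $D$ has no zero with $\tau=0$ and $0<|s|\le\epsilon$. Near $s=-\epsilon$, the function $z$ is then single-valued for $\tau$ in a full neighbourhood of $0$. For small $\tau$, the non-zero roots of $D$ in $|s|\le\epsilon$ are Puiseux series $s\sim c\tau^\alpha$ with $\alpha>0$.

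We work in the half-plane $\re\zeta\le\log\epsilon$, where $\zeta=\log s$, and continue $z$ from the point $\log\epsilon+i\pi$. The roots of $D$ approach the points $\alpha\log\tau+\log c$, where all values of $\log c$ are taken. Surround each of these points having $\alpha\le1/2$ by a disc of small fixed radius. We show that $z$ does not branch in these discs, treating them from right to left.

Take one disc, and assume that $z$ is single-valued in the vertical strip to its right. Whether $z$, continued from that strip, is single-valued in the disc does not change when $\tau$ moves on a small circle, because the roots of $D$ neither collide nor leave their discs. One turn of $\tau$ translates the disc by $2i\pi\alpha$, and leaves $z$ unchanged at the starting point. Since $2\pi\alpha\le\pi$, we may assume that $\tau>0$ and that the centre of the disc has imaginary part in $[\pi/2,3\pi/2]$. If $\alpha<1/2$, we may take it in the open interval. If the radius was chosen small enough, the disc then lies over $\cD$. So does the path that joins its centre to the starting point, first horizontally and then vertically. Hence $z$ is single-valued in the disc.

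It follows that, for small $\tau>0$, the function $z$ is single-valued in the strip $\log(\kappa\sqrt\tau/2)\le\re\zeta\le\log\epsilon$. In this strip, $x_{\max}$ can be reached from the starting point by a path lying over $\cD$. So $z$ does not branch at $x_{\max}(t)$ when $t$ is close to $t_c$. By the last assertion of Lemma~\ref{lem:sigma} and analytic continuation in $t$, the part of $z$ that is odd in $\sqrt{x_{\max}(t)-x}$ vanishes for all $t\in(0,t_c)$. Thus $\sigma z=z$.
\end{proof}

\subsection{Four conjugate branches}\label{sec:four}

The next lemma combines two classical ideas. Linear relations between conjugates can be excluded by comparing their sizes, as in Smyth~\cite{smyth}. The area of a polygon with given side directions is a quadratic form, which may be definite~\cite{BG}.

\begin{Lemma}\label{lem:area}
Let $(z_k,w_k)$, for $0\le k\le3$, be four elements of $\GL^2$ that are conjugate over $\F$. Assume that
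$$w_1=w_0,\qquad w_2-w_1=\mu(z_2-z_1),\qquad z_3=z_2,\qquad w_3-w_0=-\nu(z_3-z_0),$$
where either $(\mu,\nu)=(1,0)$, or $\mu\in\F\setminus\C$ and $\nu=1$. Then $z_2=z_1$.
\end{Lemma}

\begin{proof}
As an abstract field, $\GL$ embeds in $\C$. We can choose the embedding $\iota$ so that $\iota(\mu)$ is real and positive: in the second case, complete $\mu$ into a transcendence basis over $\mathbb Q$, and send it to a positive transcendental number. Define
$$\langle a,b\rangle=\re\sum_{\gamma\in{\rm Gal}(\GL/\F)}\iota(\gamma a)\,\overline{\iota(\gamma b)},\qquad \|a\|^2=\langle a,a\rangle .$$
This form is positive definite and invariant under ${\rm Gal}(\GL/\F)$, and $\mu$ behaves in it as a real scalar.

Let $(z,w)$ and $(z',w')$ be conjugate, with $w-\lambda z=w'-\lambda z'=:c$ for some $\lambda\in\{0,\mu,-\nu\}$. Then $\langle c,z\rangle=\langle c,z'\rangle$ and $\|z\|=\|z'\|$. Since $w+w'=2c+\lambda(z+z')$, we get $\langle w+w',z'-z\rangle=0$.

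Apply this to the sides $01$, $12$ and $30$, and add. With $d=z_1-z_0$ and $d'=z_2-z_1$, we find
\begin{align*}
0&=\langle 2w_0,d\rangle+\langle 2w_0+\mu d',d'\rangle-\langle 2w_0-\nu(d+d'),d+d'\rangle\\
&=\iota(\mu)\,\|d'\|^2+\nu\,\|d+d'\|^2 .
\end{align*}
Hence $d'=0$.
\end{proof}

We say that a pair $(q,b)\in\GL^2$ is \emph{marked} if it is the image of $(y_+,\beta(y_+))$ under a loop in $\cA$. In this case $q$ is a large root.

\begin{Proposition}\label{prop:forbid}
Assume that the model is reduced. Let $g$ be a loop in $\cA$ with $gy_-\ne y_-$, and let $(q,b)=g(y_+,\beta(y_+))$. Then $(q,b)\ne(y_+,\beta(y_+))$, and the pair $(\sigma q,\sigma b)$ is not marked.
\end{Proposition}

\begin{proof}
Automorphisms of $\GL$ over $\C(x,t)$ preserve conjugacy over $\F$. By Lemma~\ref{lem:conj}, for every loop $h$ in $\cA$, both $h\sigma A$ and $\sigma h\sigma A$ are therefore conjugate to $A$ over $\F$.

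Suppose first that $(q,b)=(y_+,\beta(y_+))$. Let $\omega=gy_-$, which belongs to $\cI$. The function $L'=gL$ vanishes on $\cJ\setminus\{\omega\}$ but not at $\omega$, and $L'(y_+)=1$. Take
$$P_0=P_1=A,\qquad P_2=g\sigma A,\qquad P_3=\sigma A .$$
The pairs $(z_k,w_k)=(P_k(y_+),P_k(\omega)/L'(\omega))$ satisfy the assumptions of Lemma~\ref{lem:area}, with $(\mu,\nu)=(1,0)$. But $z_2-z_1=\delta\ne0$, a contradiction.

Suppose now that $(\sigma q,\sigma b)=h(y_+,\beta(y_+))$ for a loop $h$ in $\cA$. Then $q'=\sigma q$ is a large root different from $y_+$. Let $\omega=\sigma gy_-$, which belongs to $\cI$. Take
$$P_0=A,\qquad P_1=\sigma A,\qquad P_2=\sigma g\sigma A,\qquad P_3=h\sigma A,$$
and $z_k=P_k(q')$. Then $z_2=z_3=\sigma b$. By Lemma~\ref{lem:sigma}, we have $P_1(\omega)=P_0(\omega)$ and
$$P_2-P_1=(z_2-z_1)L',\qquad P_3-P_0=(z_3-z_0)L'',\qquad z_2-z_1=\sigma g\delta\ne0 .$$
Here $L'=\sigma gL$ vanishes exactly on $(\cI\cup\{y_+\})\setminus\{\omega\}$, and $L''=hL$ vanishes exactly on $\cJ\setminus\{hy_-\}$. Both equal $1$ at $q'$.

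If $hy_-\ne\omega$, then $L''(\omega)=0$. Lemma~\ref{lem:area} applies with $w_k=P_k(\omega)/L'(\omega)$ and $(\mu,\nu)=(1,0)$. If $hy_-=\omega$, we take $w_k=-P_k(\omega)/L''(\omega)$, so that $\nu=1$ and
$$\mu=-\frac{L'(\omega)}{L''(\omega)}=-\frac{(\omega-y_+)(q'-y_-)}{(\omega-y_-)(q'-y_+)} .$$
This function differs from $-1$, because the four roots are distinct. It tends to $-1$ as $x\to x_{\max}$. So it is not constant, and Lemma~\ref{lem:area} applies again. In both cases we obtain $z_2=z_1$, a contradiction.
\end{proof}

\subsection{The roots for small $t$}\label{sec:tropical}

We now show that a long backward step produces a loop forbidden by Proposition~\ref{prop:forbid}. To follow the roots, we use the usual approximation of the amoeba of a curve by a piecewise linear graph (see for instance~\cite{mikhalkin}).

From now on, $t$ stays on the circle $|t|=t_0$, and $\Lambda=\log(1/t_0)$ is large. The \emph{position} of $(x,y)$ is $(u,v)=(\log|x|,\log|y|)/\Lambda$, and we call $v$ its \emph{height}. The word \emph{near} means within distance $O(1/\Lambda)$. The small constants $\epsilon$ and $\eta$ below are chosen before $t_0$. Consider the polygon
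$$H=\{(u,v):\ iu+jv\le1\hbox{ for all }(i,j)\in\cS\}.$$
Its sides correspond to the vertices of $\cP$, and its vertices are outer normals to the edges of $\cP$. Let $\cT$ be the union of the boundary of $H$ and of the \emph{rays} $\{\lambda V:\lambda\ge1\}$, where $V$ runs over the vertices of $H$. Let $u^*$ and $v^*$ be the largest values of $u$ and $v$ on $H$. Then $O_x=(1/u^*,0)$ and $O_y=(0,1/v^*)$. We shall use two facts.

\begin{itemize}
\item At a zero of the kernel, the two largest monomials are comparable. Hence its position is near $\cT$. The oval is near the boundary of $H$. In particular $\beta$ converges at all heights bounded by a constant smaller than $v^*$.

\item Let $u_0\in(0,u^*)$ differ from the abscissas of the vertices of $H$. Consider a side of $H$ crossing the line $u=u_0$, and the corresponding vertex $(i,j)$ of $\cP$. For $|x|=t_0^{-u_0}$, exactly $|j|$ roots $y$ are near this side. They are asymptotic to the solutions of $tw_{i,j}x^iy^j=1$. One turn of $t$ around $0$ therefore permutes them cyclically. They are small if $j<0$ and large if $j>0$. For positive $x$ and $t$, one of them is $y_-$ or $y_+$, respectively.
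\end{itemize}

We denote by $g(u_0)$ the following loop in $\cA$: move $x$ along the real axis from $x_0$ to $t_0^{-u_0}$, let $t$ turn once, and come back.

For the rest of this subsection, the model is reduced and $\cP$ is not exceptional. Since (a) fails, the point $(u^*,v^*)$ does not belong to $H$.

\begin{Lemma}\label{lem:first}
We have $m_0=n_0=1$.
\end{Lemma}

\begin{proof}
Let $u_0=u^*-\eta$. Let $\cC$ be the component of $\cT\cap\{|u-u^*|\le2\eta\}$ that meets $H$. For small $\eta$, it lies strictly below the height $v^*$. As long as $x$ stays in this range, the roots near $\cC$ remain near $\cC$, and $\beta$ converges at these roots.

Let $q$ be a large root that is near $\cC$ at the base point. At $u=u_0$, it is near the upper side of $H$. So a power of $g(u_0)$ sends $y_+$ to $q$, and the pair $(q,\beta(q))$ is marked.

The lower side of $H$ at $u_0$ corresponds to the vertex of $\cP$ that defines $m_0$. If $m_0\ge2$, the loop $g(u_0)$ moves $y_-$. It sends $(y_+,\beta(y_+))$ to a pair $(q,\beta(q))$ as above. Either $q=y_+$, or $\sigma q$ is again a large root near $\cC$, and then $\sigma(q,\beta(q))=(\sigma q,\beta(\sigma q))$ is marked. Both cases contradict Proposition~\ref{prop:forbid}. Hence $m_0=1$, and symmetrically $n_0=1$.
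\end{proof}

\begin{Proposition}\label{prop:short}
We have $m=n=1$.
\end{Proposition}

\begin{proof}
Since (b) fails, Lemma~\ref{lem:first} tells us that no edge facing North-East meets an axis or is parallel to $O_xO_y$. It follows that the points of $H$ of height $v^*$ have $u\le0$, and that no ray passes through $(u^*,v^*)$.

Let $\epsilon>0$ be smaller than all positive abscissas of vertices of $H$. At $u=\epsilon$, all small roots are near the lower side of $H$, and all large roots are near the upper side. Suppose that $m\ge2$. Then $g=g(\epsilon)$ moves $y_-$. We want to repeat the previous proof, but a large root may now leave the domain of $\beta$.

Call a ray \emph{steep} if it reaches the height $v^*$ at an abscissa in $(0,u^*)$. For $\eta$ small enough, the part of $\cT$ where $\epsilon\le u\le u^*$ and $v\ge v^*-3\eta$ consists of disjoint pieces of steep rays. Along each of them $v$ increases with $u$, and reaches $v^*+2\eta$ before $u$ reaches $u^*$. We describe two families of marked pairs.

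\smallskip\noindent
\emph{First family.} Let $q$ be a large root that is not near a steep ray at the base point. When $x$ decreases to $t_0^{-\epsilon}$, its height stays below $v^*-\eta$. Hence a power of $g$ sends $(y_+,\beta(y_+))$ to $(q,\beta(q))$, and this pair is marked.

\smallskip\noindent
\emph{Second family.} We first continue $B$ above the height $v^*$. Let $\cC'$ be the component of $\cT\cap\{v\ge v^*-3\eta\}$ that meets $H$. Take $y$ of height at least $v^*-2\eta$, and consider the roots of the kernel in $x$. At the height $v^*-\eta$, exactly one of the $n$ small roots is near $\cC'$, because $n_0=1$. The other $n-1$ are near rays to the left of $\cC'$, and they remain so at greater heights. These $n-1$ roots, and all roots near $\cC'$, have $u\le O(\eta)$. So the series $A$ converges at all of them.

For a root $\xi$ near $\cC'$, let $B^\xi$ be the combination of $\bx,\ldots,\bx^n$ that agrees with $f-A$ at $\xi$ and at these $n-1$ roots. By the counterpart of~\eqref{eq:interp}, we have $B^\xi=B$ when $y$ has height $v^*-\eta$ and $\xi$ is the small root. Along any path of height at least $v^*-2\eta$, the continuation of $B^\xi$ is obtained by continuing $\xi$.

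Now let $q$ be a large root near a steep ray, and let $\xi$ be any root of $1-tS(\cdot,q)$ near $\cC'$. We claim that $(q,f-B^\xi)$, evaluated at $y=q$, is marked. We move the point $(x,y,t)=(x_0,q,t_0)$ on the zero set of the kernel, in three stages.
\begin{enumerate}
\item Decrease $x$ until $y$ has height $v^*-\eta$.
\item Rotate $y$ to the positive axis, and let $t$ turn until $\xi$ is positive. If $\xi$ is large, move $y$ to $y_{\max}$, around it, and back. Then $\xi$ has become the small root, and $B^\xi$ has become $B$. Meanwhile $(x,y)$ stays near the steep ray, at heights close to $v^*$, so that $\epsilon<u<u^*$.
\item Decrease $|x|$ to $t_0^{-\epsilon}$, rotate $x$ to the positive axis, let $t$ turn until $y=y_+$, and return to $x_0$ along the real axis. During this stage $y$ stays in the domain of $\beta$.
\end{enumerate}
The projection of this path is a loop in $\cA$, and it sends our pair to $(y_+,\beta(y_+))$. The claim follows.

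\smallskip
To conclude, let $(q,b)=g(y_+,\beta(y_+))$. After the turn of $t$ in the loop $g$, the second component is still given by $\beta$. On the way back to $x_0$, the root either stays below the height $v^*-\eta$ or climbs along a steep ray. So $(q,b)$ belongs to one of the two families. If $q=y_+$, then $b=\beta(y_+)$. Otherwise $\sigma q$ is a large root near $q$, and $(\sigma q,\sigma b)$ belongs to the same family as $(q,b)$. Both cases contradict Proposition~\ref{prop:forbid}. Hence $m=1$, and symmetrically $n=1$.
\end{proof}

\subsection{Small backward steps}\label{sec:short}

We now assume that $m=n=1$, and complete the proof of Theorem~\ref{thm:main}. Let $K=xy(1-tS)$. Equation~\eqref{eq:main} reads
\begin{equation}\label{eq:R}
KQ=xyf-R_1(x)-R_2(y),
\end{equation}
where $R_1=xA_1$ and $R_2=yB_1$ are power series in $t$ with polynomial coefficients, and $R_2(0)=0$.

\medskip\noindent
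\emph{Conditions {\rm(ii)} and {\rm(iii)} are necessary.} Assume that $Q$ is algebraic. Loops in $\cD$ fix $R_1$, and act transitively on the roots $y$ of $K$. Indeed, $g(\epsilon)$ permutes the large roots cyclically, and a loop around $x_{\min}$ exchanges $y_+$ with the only small root. Hence $\C(x,t,R_1)$ and $\C(x,y)$ are linearly disjoint over $\C(x,t)$, where $t=1/S$. The same holds for $R_2$ over $\C(y,t)$.

Near the lower left arc of the oval, we have $R_1(x)+R_2(y)=xyf$. Take the mean of the conjugates over $\C(x,y)$. This gives $F+G=xyf$, with $F\in\C(x,t)$ and $G\in\C(y,t)$, which is (iii). The minimal polynomial of $R_1-F=G-R_2$ over $\C(x,y)$ has its coefficients in $\C(x,t)\cap\C(y,t)$. If they were all in $\C(t)$, then $R_1$ would be rational in $x$, contradicting Lemma~\ref{lem:sigma}. This proves (ii).

\medskip\noindent
\emph{They are sufficient.} We follow the invariant method of~\cite{BBMR,BH}, with a dimension count in place of the explicit elimination of poles. Suppose that $I(x)=J(y)$ and $F(x)+G(y)=xyf$ on the curve $K=0$. These are rational functions with coefficients in $\C(t)$, and $I,J$ are not constant. Fix a real $t$ with $0<t<1/S(1,1)$, outside a finite set where these properties might fail.

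Consider the pairs $(U,V)$ of functions meromorphic near the closed unit disc, such that $U(x)=V(y)$ at all but finitely many zeros of $K$ in the closed bidisc. They form an algebra. A pair without poles is constant. Indeed, for $|x|=1$ the kernel has a root with $|y|<1$, and conversely, so the maximum principle applies.

By~\eqref{eq:R}, this algebra contains $(R_1-F,G-R_2)$. It also contains $(I,J)$. These two pairs have at most $N$ poles in all, counted with multiplicity, where $N$ does not depend on $t$. The $(k+1)(k+2)/2$ monomials of degree at most $k$ in these two pairs therefore span a space of dimension at most $kN+1$. For $k=2N+1$, they are linearly dependent. As $I$ is not constant, $R_1$ satisfies a non-trivial polynomial equation $P(x,R_1)=0$, whose degree is bounded independently of $t$. The same is true of $R_2$.

It remains to control the dependence on $t$. The continuous functions on the closed unit disc that satisfy such an equation of bounded degree form a semialgebraic family. To see this, restrict to polynomials $P(x,z)$ with no factor depending on $x$ alone. Take a cylindrical decomposition~\cite{BCR} of the set of triples $(P,x,z)$ with $|x|\le1$ and $P(x,z)=0$. For fixed $P$, a continuous solution follows one section above each cell, so there are finitely many ways to select it.

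The members of this family are holomorphic in the open disc. By the maximum principle again, $(R_1,R_2)$ is the only pair of them such that $R_2(0)=0$ and $R_1(x)+R_2(y)=xyf$ on the zeros of $K$ in the bidisc. By the Tarski--Seidenberg theorem, $R_1$ is thus a semialgebraic function of $(x,t)$. On an open set of real $(x,t)$, it satisfies a non-trivial polynomial equation, and so the series $R_1$ is algebraic. The same holds for $R_2$, and for $Q$ by~\eqref{eq:R}. \qed

\subsection{Proof of Theorem~\ref{thm:unique}}\label{sec:three}

Kreweras' model is algebraic~\cite{gessel,BM}, and its three weights can be absorbed in $x$, $y$ and $t$.

Conversely, assume that $Q$ is algebraic. The vertices of $\cP$ are $(-n,0)$, $(0,-m)$ and some points of the open quadrant. So (a) fails, $m_0=m$ and $n_0=n$. If $m>1$ or $n>1$, then $\cP$ is not exceptional, and Theorem~\ref{thm:main} gives a contradiction. Hence $m=n=1$. By the same theorem, we have $I(x)=J(y)$ and $xy=F(x)+G(y)$ on the kernel curve, with $I$ and $J$ non-constant.

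Work over the algebraic closure of $\C(t)$. Let $(a,b)$ be the lowest of the rightmost steps, so that $b\ge1$. Consider the branches of the curve on which $x\to\infty$ and $y\to0$. By the Newton polygon, they account for $a$ roots in $x$ and $b+1$ roots in $y$.

After a M\"obius transformation, $I$ has a pole at infinity, and then $J$ has a pole at $0$. Choose formal coordinates $X=x(1+O(\bx))$ and $Y=y(1+O(y))$ in which $I$ and $J$ are monomials. The equation $I=J$ shows that our branches have the form
$$X^eY^d=s_k,\qquad 1\le k\le r,$$
where $e$ and $d$ are coprime positive integers and the constants $s_k$ are distinct. Thus $a=re$ and $b+1=rd$.

Suppose that $a\ge2$. If $d\ge2$, two values of $Y$ with the same $d$th power share $a\ge2$ values of $X$. If $e\ge2$, two values of $X$ with the same $e$th power share $b+1\ge2$ values of $Y$. In both cases the curve contains four points $(x,y)$, $(x,y')$, $(x',y)$, $(x',y')$, with $x\ne x'$ and $y\ne y'$. The alternating sum of $xy=F(x)+G(y)$ over these points gives $(x-x')(y-y')=0$, which is absurd.

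If $d=e=1$, then $r\ge2$. Expand $xy=F(x)+G(y)$ in powers of $1/X$ on the $k$th branch. The constant term is $s_k$ on the left. On the right, it does not depend on $k$. This is absurd too.

Hence $a=1$. By symmetry, the largest ordinate of a step is also $1$. \qed

\section{Probability: algebraic stationary distributions}\label{sec:proba}

We consider two queues, whose lengths form a Markov chain in $\mathbb N^2$. At each time, with probability $p$, one customer leaves the first queue if it is not empty. With probability $q$, the same happens in the second queue. With probability $r_{i,j}$, a batch brings $i$ customers to the first queue and $j$ to the second. We assume that
$$r_{i,j}=c_{i+j}\,p^{-i}q^{-j}\qquad(i,j\ge1),$$
where $c_2,c_3,\ldots$ is a non-zero sequence of nonnegative numbers with finite support, and $p+q+\sum r_{i,j}=1$. Thus the total size of a batch has an arbitrary finitely supported law on $\{2,3,\ldots\}$. When $p=q$, the batch is split uniformly. The model of Flatto and Hahn is the case where only $c_2$ is non-zero. For $p=q$, these step sets are mirror images of tandem step sets related to those of~\cite{BMFR}, where invariants are also used to describe harmonic functions.

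We assume that $\sum ir_{i,j}<p$ and $\sum jr_{i,j}<q$. The chain then has a unique stationary distribution~\cite{loynes}, and its marginals have exponential tails. Let $\Pi(x,y)$ be its generating function. With $S=p\bx+q\by+\sum r_{i,j}x^iy^j$, stationarity reads
\begin{equation}\label{eq:stat}
(1-S)\,\Pi(x,y)=q(1-\by)\,\Pi(x,0)+p(1-\bx)\,\Pi(0,y).
\end{equation}

\begin{Theorem}[The stationary distribution]\label{thm:stat}
Let
$$I(z)=\frac1{z^2}-\frac1z-\sum_{k\ge2}c_kz^{k-1},$$
and let $w$ be the smallest positive solution of $w=2+\sum_k(k-1)c_kw^{k+1}$. Define a polynomial $\Delta$ and a function $\varphi$ by
$$z^2\big(I(z)-I(w)\big)=\Big(1-\frac zw\Big)^2\Delta(z),\qquad \varphi(z)=\Big(\frac1z-\frac1w\Big)\sqrt{\Delta(z)},\qquad\sqrt{\Delta(0)}=1 .$$
Then
$$\Pi(x,0)=\frac{p\,(\bx-1)\,\Pi(0,0)}{\varphi(x/p)-\varphi(1/p)},\qquad
\Pi(0,y)=\frac{q\,(\by-1)\,\Pi(0,0)}{\varphi(y/q)-\varphi(1/q)},$$
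and
$$\Pi(0,0)=-\frac{\varphi'(1/p)}{p^2}\Big(1-\frac1q\sum jr_{i,j}\Big).$$
In particular, $\Pi(x,y)$ is algebraic.
\end{Theorem}

\begin{proof}
Set $x=pX$ and $y=qY$. The kernel is a divided difference:
\begin{equation}\label{eq:dd}
1-S(pX,qY)=XY\,\frac{I(X)-I(Y)}{X-Y}.
\end{equation}
At $(x,y)=(1,1)$ we have $S=1$, $S_x<0$ and $S_y<0$. Assume for instance that $p\ge q$. If $p>q$, then~\eqref{eq:dd} gives $I(1/p)=I(1/q)$ and $I'(1/p)<0<I'(1/q)$. If $p=q$, it gives $I'(1/p)=0<I''(1/p)$. The polynomial $-z^3I'(z)$ is strictly convex for $z>0$, and is positive at $0$ and at infinity. So it has exactly two positive roots $w<w'$, and
$$1/p\le w\le 1/q<w' .$$

Since $I(w')>I(w)$, we have $S(pw',qw)<1$. By Rouch\'e's theorem, $z(1-S(pz,qw))$ has only one zero in $|z|\le w'$, namely $w$. By~\eqref{eq:dd}, the polynomial $\Delta$ has no zero in this disc. Hence $\varphi$ is holomorphic there, apart from a simple pole at $0$. It satisfies $\varphi^2=I-I(w)$, and it changes sign at $w$. In particular $\varphi(1/q)=-\varphi(1/p)$.

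The two functions
$$\Phi(X)=\frac{X\,\Pi(pX,0)}{1-pX}\big(\varphi(X)-\varphi(1/p)\big),\qquad
\Psi(Y)=\frac{Y\,\Pi(0,qY)}{1-qY}\big(\varphi(Y)-\varphi(1/q)\big)$$
are holomorphic near the discs $|X|\le1/p$ and $|Y|\le1/q$, respectively. Both equal $\Pi(0,0)$ at the origin. We show that they are constant.

For $|x|=1$, apply Rouch\'e's theorem on a circle $|y|=1+\epsilon$ where $S(1,1+\epsilon)<1$. The kernel has exactly one root $y(x)$ inside, and this root is analytic in $x$. We have $y(1)=1$ and $y'(1)<0$. By the triangle inequality, $|y(x)|<1$ for $x\ne1$. Along this root $I(X)=I(Y)$, so that $\varphi(X)=\pm\varphi(Y)$ with a constant sign. For real $x\ne1$ close to $1$, the points $X$ and $Y$ lie on opposite sides of $w$. Hence the sign is minus, and~\eqref{eq:stat} becomes $\Phi(X)=\Psi(Y)$. The same holds with the roles of $x$ and $y$ exchanged.

It follows that $|\Phi|$ and $|\Psi|$ have the same maximum on their discs. If one of the two functions is not constant, then neither is, and the maxima are reached at $X=1/p$ and $Y=1/q$. By Hopf's lemma, $\Phi'/\Phi$ and $\Psi'/\Psi$ are positive at these points. This contradicts $\Phi(X)=\Psi(Y)$, since $y'(1)<0$.

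So $\Phi=\Psi=\Pi(0,0)$, which gives the first two formulas. Setting $x=1$ in~\eqref{eq:stat} and letting $y\to1$ yields $q\,\Pi(1,0)=q-\sum jr_{i,j}$. This determines $\Pi(0,0)$.
\end{proof}

When only $c_2$ is non-zero, we have $\Delta(z)=1-c_2w^2z$, and we recover~\cite[Theorem~3]{BM}. For every other choice of the $c_k$, Theorem~\ref{thm:unique} shows that the series counting quadrant walks from the origin with the same steps is transcendental.

\section{Comments}\label{sec:final}

Kreweras' steps have three distinct properties. They go backwards by one unit only. Their kernel is a divided difference, which provides invariants. Finally, $xy$ decouples. The first two properties are shared by the whole family of Section~\ref{sec:proba}, and account for its algebraic stationary distributions. The counting series needs the third one as well, and among models with steps in these three directions only Kreweras' model has all three.

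Theorem~\ref{thm:main} leaves open the models that have a long backward step and are either not reduced or have an exceptional convex hull. The first restriction comes from Lemma~\ref{lem:conj} alone. The second comes from Section~\ref{sec:tropical}. For an exceptional polygon, a large root may meet a branch point of $B$ just when $x$ reaches $x_{\max}$, and we then lose control of the fourth side of the quadrilateral. One model outside our hypotheses is $S=x^2+xy+y^2+\bx+\by+\bx^2\by^2$. We know of no algebraic model, under the assumptions of the introduction, with $m>1$ or $n>1$. We have not proved that none exists.

\end{document}
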